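\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{cleveref}

\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords---}} #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R[1]{\mathbb{R}^{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cech}{\operatorname{\textnormal{\v{C}}}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\BP}{\mathrm{BP}}

\title{Lower bounds for \v{C}ech and relative persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The \v{C}ech persistent homology of \(n\) points in \(\R{d}\) can be
  read off from a filtered Delaunay complex with
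  \(O(n^{\lceil d/2\rceil})\) simplices. We show that computing it costs
  almost the square of this number. For fixed \(d\ge 7\) and
  \(\varepsilon>0\), no algorithm finds the barcode in time
  \(O(n^{2\lceil d/2\rceil-3-\varepsilon})\), unless satisfiability of
  branching programs can be decided exponentially faster than by
  exhaustive search. If the exponent of matrix multiplication is two,
  this determines the exponent of \v{C}ech persistent homology up to an
  additive error of three. Under the same hypothesis, the relative
  persistent homology of a pair of point clouds in the plane requires
  time \(n^{3/2-o(1)}\), although the absolute persistent homology takes
  time \(O(n\log n)\).
\end{abstract}

\keywords{topological data analysis, relative homology, \v{C}ech
  complex, alpha complex, fine-grained complexity}

\section{Introduction}\label{sec:intro}

Persistent homology of a Euclidean point cloud is usually computed in
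two stages. First the \v{C}ech complex is replaced by a filtered
Delaunay complex \cite{BE}, which for \(n\) points in \(\R{d}\) has
\(O(n^{\lceil d/2\rceil})\) simplices \cite{Seidel}. Then its boundary
matrix is reduced. This can be done in matrix multiplication time
\cite{MMS}, for a total of \(n^{\omega\lceil d/2\rceil+o(1)}\) field
operations, where \(2\le\omega\le 9/4\) \cite{OpenAI,Li}. Blaser and
Brun \cite{BB} extended the first stage to pairs \(A\subseteq X\). Their
relative Delaunay-\v{C}ech complex is constructed in \(\R{d+1}\) and has
\(O(n^{\lceil (d+1)/2\rceil})\) simplices.\footnote{In the first version
  of \cite{BB} the ceiling appears as a factor. The upper bound theorem
  puts it in the exponent.}

Lower bounds are known in several forms. Edelsbrunner and Pach \cite{EP}
constructed point clouds with \(\Omega(n^{\lceil d/2\rceil})\) bars, so
the first stage is optimal. There are filtrations on which the standard
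reduction algorithm is slow \cite{CY,GW}, but they do not constrain
other algorithms. Edelsbrunner and Parsa \cite{EPa} reduced matrix rank
to the computation of Betti numbers, and Kolbe and Mayr \cite{KM}
reduced it to the approximation of Rips and \v{C}ech barcodes. These
reductions store the matrix in the input, so they cannot give a bound
above \(n^\omega\). Finally, homology of clique complexes is hard when
the degree is part of the input \cite{AS,CK}.

These results leave open whether the second stage has to dominate the
cost. The boundary matrix is determined by only \(dn\) coordinates, so
one may hope to find the barcode in time close to
\(n^{\lceil d/2\rceil}\). In the plane this is possible \cite{EH}. We
give evidence that it is impossible in dimension seven and above, and
that in the plane it is impossible for relative homology.

The proof has three new parts.
\begin{enumerate}
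\item We realize certain filtered cubical complexes with about \(n^m\)
  cells by \v{C}ech complexes of only \(n\) points in \(\R{2m+1}\).
\item We show that the barcode of such a cubical complex can decide a
  search problem with about \(n^{2m-1}\) candidates.
\item We realize local systems of linear equations by relative
  persistent homology in the plane.
\end{enumerate}

Our bounds are conditional on the \emph{branching program hypothesis},
which is stated in \cref{sec:barcodes}. If it fails, then satisfiability
of CNF formulas, of general formulas and of branching programs can be
decided exponentially faster than by exhaustive search. We do not use
the exponential time hypothesis or its strong form for clauses of
bounded width, which have recently been refuted (see \cite{MIT}). In
both theorems below the coefficient field is arbitrary but fixed,
algorithms may be randomized, and the points have integer coordinates
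with \(O(\log n)\) bits.

\begin{theorem}\label{thm:main}
  Assume the branching program hypothesis. Let \(m\ge 3\),
  \(d\ge 2m+1\) and \(\varepsilon>0\). Then the degree \(m\) \v{C}ech
  barcode of \(n\) points in \(\R{d}\) cannot be computed in time
  \(O(n^{2m-1-\varepsilon})\).

  In particular, for \(d\ge 7\), neither the absolute nor the relative
  \v{C}ech persistent homology of \(n\) points in \(\R{d}\) can be
  computed in time \(O(n^{2\lceil d/2\rceil-3-\varepsilon})\).
\end{theorem}

Thus, for a finite coefficient field, the exponent of \v{C}ech
persistent homology in \(\R{d}\) lies between \(2\lceil d/2\rceil-3\)
and \(\omega\lceil d/2\rceil\). If \(\omega=2\), the two bounds differ
by three in every dimension. To our knowledge, this is the first lower
bound for the problem that exceeds the size of the Delaunay complex in
fixed dimension \(d\ge 7\).

\begin{theorem}\label{thm:plane}
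  Assume the branching program hypothesis, and let \(\varepsilon>0\).
  Then the degree one relative barcode of a pair
  \(A\subseteq X\subseteq\R{2}\) with \(|X|=n\) cannot be computed in
  time \(O(n^{3/2-\varepsilon})\).
\end{theorem}

The paper is organized as follows. \Cref{sec:barcodes} fixes notation
and states the hypothesis. \Cref{sec:grid} introduces grid systems, the
linear systems through which both reductions pass, and
\cref{sec:programs} encodes branching programs in them. We turn a grid
system into a cubical filtration in \cref{sec:cubical}, and the cubical
filtration into a point cloud in \cref{sec:cech}. \Cref{sec:plane}
contains the planar construction. The two theorems are proved in
\cref{sec:bounds}.

\section{Barcodes and Branching Programs}\label{sec:barcodes}

Homology has coefficients in a fixed field \(\F\). Barcodes depend only
on the characteristic, so we assume that \(\F\) is a prime field. For an
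inclusion \(K\subseteq L\) we write \(\beta_p(K\to L)\) for the rank of
\(H_p(K)\to H_p(L)\). If
\(K^-\subseteq K\subseteq K^+\subseteq L^-\subseteq L\subseteq L^+\),
then
\begin{equation}\label{eq:sandwich}
  \beta_p(K^-\to L^+)\le\beta_p(K\to L)\le\beta_p(K^+\to L^-).
\end{equation}

Let \(U\) be a finite set and let \(\Lambda\colon U\times\R{d}\to\R{}\)
be convex in the second variable. As in \cite{BB}, the \emph{Dowker
  nerve} \(N\Lambda_t\) consists of the subsets \(\sigma\subseteq U\)
for which some point \(p\), called a \emph{witness}, has
\(\Lambda(u,p)<t\) for all \(u\in\sigma\). By the functorial Nerve Lemma
\cite{BKRR}, it has the homology of the union of the open convex sets
\(\{p\mid\Lambda(u,p)<t\}\), naturally in \(t\) and in \(U\). For the
Euclidean distance from the points of a finite set \(X\), the nerve is
the \emph{\v{C}ech complex} \(\Cech_t(X)\) and the union is the
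\emph{thickening} \(X^t\). The \emph{relative barcode} of
\(A\subseteq X\) is the barcode of
\(H_*(\Cech_t(X),\Cech_t(A))\cong H_*(X^t,A^t)\). An algorithm computes
a barcode if it lists the bars in a form that allows their endpoints to
be compared with rational numbers in polylogarithmic time.

An instance of the problem \(\BP_k\) consists of \(k\) lists, each
containing \(N\ge2\) bit strings of length at most \(T\), and a
\emph{branching program} of size \(T\). The program is run on a tuple
with one string from each list. It has states \(1,\dots,T\), starts in
state \(1\) and makes \(T\) steps. Each step reads a prescribed bit of
the string from a prescribed list, and according to this bit it applies
one of two prescribed maps to the state. The tuple is \emph{accepted} if
the final state is \(1\). The problem is to decide whether some tuple is
accepted.

The \emph{branching program hypothesis} says that for no \(k\ge 2\),
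\(\delta>0\) and \(C\) can \(\BP_k\) be solved by a bounded-error
randomized algorithm in time \(O(N^{k-\delta}T^C)\). The use of
branching programs as a basis for lower bounds goes back to Abboud,
Hansen, Vassilevska Williams and Williams \cite{AHVW}.

\begin{lemma}\label{lem:consequences}
  If \(\BP_k\) can be solved in time \(O(N^{k-\delta}T^C)\), then the
  following problems have randomized algorithms with the stated running
  times.
  \begin{enumerate}
  \item The \(k\)-orthogonal vectors problem for lists of \(N\) vectors
    of dimension \(s\), in time \(N^{k-\delta}s^{O(1)}\).
  \item Satisfiability of formulas and of branching programs of size
    \(s\) in \(v\) variables, in time \(2^{(1-\delta/k)v}s^{O(1)}\).
  \item Satisfiability of bounded fan-in circuits of size
    \(v^{2-\gamma}\) in \(v\) variables, for fixed \(\gamma>0\), in time
    \(2^{(1-\delta/k)v+o(v)}\).
  \end{enumerate}
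\end{lemma}
\begin{proof}
  A program of size \(O(ks)\) checks that in every coordinate one of
  \(k\) vectors is zero. For the second claim, a formula has a branching
  program of polynomial size, and any branching program is brought to
  the above form by spending one step on each node, in topological
  order. Split the variables into \(k\) groups, and list all assignments
  of each group. The third claim follows from the second, because
  circuits of size \(s\) can be evaluated in space
  \(\sqrt{s}\,(\log s)^{O(1)}\) \cite{Williams}.
\end{proof}

It is therefore enough that one of these three speedups is impossible.
Already for CNF formulas of unbounded width, the impossibility of the
second is a hypothesis of Cygan and others \cite{Cygan} that remains
open \cite[Section 1.2]{MIT}.

\section{Grid Systems}\label{sec:grid}

Let \(m\ge2\) and \(Q=\{0,\dots,R-1\}\). We call the elements of \(Q^m\)
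\emph{positions} and write \(e_j\) for the \(j\)th unit vector. A
\emph{grid system} consists of \emph{unknowns}
\(\xi_1,\dots,\xi_b\colon Q^m\to\F\) and of \(a\) \emph{rules}. Its
\emph{size} is \(a+b\). Rule \(i\) has a \emph{direction}
\(j=j(i)\in\{1,\dots,m\}\), and at each position \(q\) it gives an
equation
\begin{equation}\label{eq:rule}
  \sum_{v=1}^{b}\bigl(\alpha_{iv}(q_j)\,\xi_v(q)
  +\alpha'_{iv}(q_j)\,\xi_v(q-e_j)\bigr)=0 .
\end{equation}
The coefficients are functions \(Q\to\{-1,0,1\}\). We require that
\(\alpha'_{iv}(0)=0\), and that \(\alpha_{iv}(q_j)\) and
\(\alpha'_{iv}(q_j)\) have opposite signs when both are nonzero.

In addition, the value \(\xi_v(q)\) has a \emph{key}
\(\sum_j\kappa_{vj}(q_j)\), and the equation of rule \(i\) at \(q\) has
a key \(\sum_j\kappa'_{ij}(q_j)\). The summands are nonnegative
integers, and all keys are at most \(2R^m\). For an integer
\(0\le\kappa\le 2R^m\) we let \(\Sol(\kappa)\) be the space of tuples
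\((\xi_1,\dots,\xi_b)\) such that all values with key greater than
\(\kappa\) are zero, and all equations with key at most \(\kappa\) hold.

It is convenient to describe grid systems by computations. A
\emph{scheme} has a parameter \(z\in Q\) and an input
\(\xi_{\mathrm{in}}\colon Q^m\to\F\). It computes new functions \(\xi\)
from earlier functions \(\xi'\) and \(\xi''\) by four kinds of
instructions:
\begin{enumerate}
\item \emph{addition}, \(\xi=\xi'+\xi''\);
\item \emph{scaling}, \(\xi(q)=\lambda(q_j)\xi'(q)\), for some \(j\) and
  some \(\lambda\colon Q\to\F\);
\item \emph{summation} \(J_j\), where \(\xi(q)\) is the sum of \(\xi'\)
  over the \(R\) positions that agree with \(q\) outside coordinate
  \(j\);
\item \emph{cut-off}, where \(\xi(q)=\xi'(q)\) if \(q_m\le z\), and
  \(\xi(q)=0\) otherwise.
\end{enumerate}
The last function is the output \(\xi_{\mathrm{out}}\). It equals
\(M_z\xi_{\mathrm{in}}\) for a matrix \(M_z\) indexed by positions. The
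\emph{size} of the scheme is the number of instructions times the
largest bit length of a scalar in it. Put
\(\ind(q)=\sum_j q_jR^{j-1}\).

\begin{lemma}\label{lem:diagonal}
  From a scheme of size \(S\) one can construct, in time
  \(RS^{O(1)}\), a grid system of size \(O(S)\) such that for every
  position \(q^*\),
  \begin{displaymath}
    \dim\Sol(2\ind(q^*))=
    \begin{cases}
      1&\text{if \(M_{q^*_m}(q^*,q^*)=0\),}\\
      0&\text{otherwise.}
    \end{cases}
  \end{displaymath}
\end{lemma}
\begin{proof}
  Every function of the scheme becomes an unknown. Keys are zero unless
  we specify them. An addition is a rule, after making a copy if the two
  summands coincide. For a scaling, write \(\lambda=\mu/\nu\), where
  \(\mu\) and \(\nu\) take integer values and \(\nu\) is nowhere zero in
  \(\F\). Introduce unknowns for \(2^t\xi\) and \(2^t\xi'\) by repeated
  addition. Expanding \(\mu\) and \(\nu\) in binary makes
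  \(\nu(q_j)\xi(q)-\mu(q_j)\xi'(q)=0\) a rule. For a summation,
  introduce an unknown \(\sigma\) and the three rules
  \begin{align*}
    \sigma(q)-\sigma(q-e_j)-\xi'(q)&=0
    &&\text{(without the middle term if \(q_j=0\))},\\
    \xi(q)-\xi(q-e_j)&=0&&\text{if \(q_j>0\)},\\
    \xi(q)-\sigma(q)&=0&&\text{if \(q_j=R-1\)}.
  \end{align*}
  For a cut-off, use the rule \(\xi(q)-\xi'(q)=0\), and give both this
  equation and the value \(\xi(q)\) the key \(2q_mR^{m-1}\). This key is
  at most \(2\ind(q^*)\) exactly when \(q_m\le q^*_m\). So for
  \(\kappa=2\ind(q^*)\), the input determines all these unknowns, and
  \(\xi_{\mathrm{out}}=M_{q_m^*}\xi_{\mathrm{in}}\).

  Finally, add an unknown \(\zeta\) and the rules
  \(\xi_{\mathrm{in}}(q)=0\) and \(\xi_{\mathrm{out}}(q)-\zeta(q)=0\).
  The value \(\xi_{\mathrm{in}}(q)\) and the second equation get the key
  \(2\ind(q)\). The value \(\zeta(q)\) and the first equation get the
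  key \(2\ind(q)+1\). For \(\kappa=2\ind(q^*)\), the input must then
  vanish away from \(q^*\). The value \(\zeta(q)\) equals
  \(\xi_{\mathrm{out}}(q)\) if \(\ind(q)<\ind(q^*)\), and it is zero
  otherwise. The only remaining condition is
  \(\xi_{\mathrm{out}}(q^*)=0\), which says that
  \(M_{q^*_m}(q^*,q^*)\,\xi_{\mathrm{in}}(q^*)=0\).
\end{proof}

\section{Branching Programs as Grid Systems}\label{sec:programs}

In this section we encode an instance of \(\BP_{2m-1}\) in the diagonal
entries of a scheme. Each of the first \(m-1\) coordinates of a position
is responsible for two lists, and the parameter \(z\) is responsible for
the last list. The idea that a closed computation needs to store only
half of the variables appears in the reduction from cliques to cycles in
\cite{LVW}. Our use of interpolation is inspired by catalytic
computation \cite{CM}, and running through one list in stages is
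standard for dynamic problems \cite{AV}.

Fix an integer \(r\ge1\), and put
\begin{displaymath}
  H=\lceil N^{1/r}\rceil,\qquad D=TH,\qquad R=(2D)^r,\qquad L=(m-1)r.
\end{displaymath}
Multiplicative constants may depend on \(\F\), \(m\) and \(r\). If
\(\F=\mathbb{Q}\), let \(\K=\mathbb{Q}\). Otherwise let \(\K\) be the
smallest extension of \(\F\) with more than \((L+1)D^2\) elements.
Choose distinct nonzero elements \(s_0,\dots,s_{2D-1}\) of \(\K\), and
let \(\Sigma=\{s_0,\dots,s_{H-1}\}\). Fewer than \(D^2\) elements of a
field have multiplicative order less than \(D\). So we can also choose a
set \(\Theta\) of \(LD^2\) nonzero elements of order at least \(D\).
Over \(\mathbb{Q}\) we use the smallest positive integers possible in
both choices.

Repeating entries if necessary, we index each of the first \(2m-2\)
lists by \(\Sigma^r\), and the last list by \(Q\). A tuple of strings is
then a triple \((u,v,z)\in\Sigma^L\times\Sigma^L\times Q\). Let \(A_t\)
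and \(A_t+B_t\) be the \(T\times T\) matrices of the two maps in step
\(t\), and let \(b_t\) be the bit read in that step. The indicator of
acceptance is the top left entry
\begin{equation}\label{eq:product}
  \Phi_z(u,v)=\bigl((A_T+b_TB_T)\cdots(A_1+b_1B_1)\bigr)_{11}.
\end{equation}
Each \(b_t\) is a function of \(z\), of a block of \(r\) coordinates of
\(u\), or of such a block of \(v\). In the last two cases we interpolate
it by a polynomial of degree less than \(H\) in each variable. Then
\(\Phi_z=\sum c_{\alpha\beta}u^\alpha v^\beta\) is a polynomial of
degree less than \(D\) in each variable.

For \(1\le l\le L\) and \(s\in\Sigma\), let \(\rho_l(s)=1\) if
\(\K=\mathbb{Q}\). Otherwise choose the \(\rho_l(s)\) independently and
uniformly from \(\K\). Put \(\rho(v)=\prod_l\rho_l(v_l)\) and
\begin{displaymath}
  \varphi_z(u)=\sum_{v\in\Sigma^L}\rho(v)\Phi_z(u,v).
\end{displaymath}
If no tuple \((u,v,z)\) with the given \(u\) and \(z\) is accepted, then
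\(\varphi_z(u)=0\). Otherwise \(\varphi_z(u)\ne0\) with probability at
least \(3/4\). This is clear over \(\mathbb{Q}\), and in the finite case
it follows from the Schwartz--Zippel lemma, since \(|\K|\ge4L\).

For \(\theta\in\Theta\), consider the following operators on
\(\K[x_1,\dots,x_L]\). The operator \(X_l\) multiplies by \(x_l\), and
\(Y_l\) substitutes \(\theta x_l\) for \(x_l\). They satisfy
\(Y_lX_l=\theta X_lY_l\), and all other pairs commute. Let
\(C_{z,\theta}\) be the operator obtained by substituting \(X\) for
\(u\) and \(Y\) for \(v\) in the ordered product \eqref{eq:product}. For
\(s\in\Sigma\), the elements \(\theta^\beta s\) with \(0\le\beta<D\) are
distinct. Hence there is a polynomial \(g_{l,s,\theta}\) in one variable
of degree less than \(D\) with
\begin{displaymath}
  g_{l,s,\theta}(\theta^\beta s)=\sum_{s'\in\Sigma}\rho_l(s')(s')^\beta
  \qquad\text{for \(0\le\beta<D\)}.
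\end{displaymath}
Put \(g_{u,\theta}=\prod_l g_{l,u_l,\theta}(x_l)\). Finally, let
\(\lambda_\theta\) be the Lagrange coefficients such that
\(f(1)=\sum_{\theta\in\Theta}\lambda_\theta f(\theta)\) for all
polynomials \(f\) of degree less than \(LD^2\).

\begin{lemma}\label{lem:identity}
  For all \(u\in\Sigma^L\) and \(z\in Q\) we have
  \(\varphi_z(u)=\sum_{\theta\in\Theta}\lambda_\theta\,
  (C_{z,\theta}\,g_{u,\theta})(u)\).
\end{lemma}
\begin{proof}
  Reordering a monomial in the operators as \(X^\alpha Y^\beta\)
  produces a power of \(\theta\) with exponent between \(0\) and
  \(\sum_l\alpha_l\beta_l<LD^2\). Therefore
  \(C_{z,\theta}=\sum c_{\alpha\beta}(\theta)X^\alpha Y^\beta\), where
  \(c_{\alpha\beta}(\theta)\) is a polynomial in \(\theta\) of degree
  less than \(LD^2\) and \(c_{\alpha\beta}(1)=c_{\alpha\beta}\). By the
  choice of \(g_{u,\theta}\),
  \begin{displaymath}
    (X^\alpha Y^\beta g_{u,\theta})(u)
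    =u^\alpha\prod_l g_{l,u_l,\theta}(\theta^{\beta_l}u_l)
    =\sum_{v\in\Sigma^L}\rho(v)u^\alpha v^\beta .
  \end{displaymath}
  This does not depend on \(\theta\). Multiply by
  \(\lambda_\theta c_{\alpha\beta}(\theta)\) and sum over \(\theta\),
  \(\alpha\) and \(\beta\).
\end{proof}

\begin{proposition}\label{prop:encoding}
  There is an absolute constant \(c\) such that from an instance of
  \(\BP_{2m-1}\) one can construct, in time \(O(RD^c)\), a random grid
  system on \(Q^m\) of size \(O(D^c)\) with the following properties. If
  no tuple is accepted, then \(\Sol(\kappa)\ne0\) for all even
  \(\kappa<2R^m\). Otherwise, with probability at least \(3/8\), we have
  \(\Sol(\kappa)=0\) for some even \(\kappa<2R^m\).
\end{proposition}
\begin{proof}
  We construct a scheme and apply \cref{lem:diagonal}. Schemes can work
  with \(\K\)-valued functions, by storing their \([\K:\F]=O(\log D)\)
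  coordinates. A scaling over \(\K\) then takes \(O(\log^2D)\)
  instructions.

  Write each element of \(Q\) with \(r\) digits in base \(2D\), so that
  \((q_1,\dots,q_{m-1})\) consists of \(L\) digits. We regard a
  \(\K\)-valued function that does not depend on \(q_m\) as the
  coefficient vector of a polynomial of degree less than \(2D\) in each
  of \(x_1,\dots,x_L\). We need two operations on such functions.

  The first is to apply a \(2D\times2D\) matrix to one digit of \(q_j\),
  for \(j<m\). Let \(G\) be the resulting \(R\times R\) matrix, which is
  the identity on the other digits. Multiply the function pointwise by
  \(G(q_m,q_j)\) and apply \(J_j\). This gives the desired result,
  except that it is indexed by \(q_m\) in place of \(q_j\). Multiplying
  by the indicator of \(q_j=q_m\) and applying \(J_m\) moves it back.
  Each of the two multipliers is a product of \(r\) factors that depend
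  on one digit of \(q_m\) and one digit of \(q_j\). Each factor is a sum
  of \(2D\) products \(\lambda(q_m)\lambda'(q_j)\). So the operation
  takes \(O(D)\) additions, scalings and summations over \(\K\).

  The second is to multiply by a bit \(b_t(z)\) from the last list.
  Scale by \(b_t(q_m)-b_t(q_m-1)\), with \(b_t(-1)=0\), and then apply a
  cut-off followed by \(J_m\). The sum telescopes to \(b_t(z)\).

  The operator \(b_t(Y)\) is diagonal on monomials and involves the
  digits of only one \(q_j\), so it is a scaling. To apply \(b_t(X)\),
  apply the Vandermonde matrix of \(s_0,\dots,s_{2D-1}\) to the \(r\)
  digits involved, scale by the values of \(b_t\), and apply the inverse
  Vandermonde matrix to the same digits. This is correct whenever the
  product has degree less than \(2D\) in each variable.

  The scheme first applies \(J_m\) to its input. For each
  \(\theta\in\Theta\) it then does the following.
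  \begin{enumerate}
  \item To digit \(l\), for each \(l\), it applies the matrix whose
    column \(i\) is the coefficient vector of \(g_{l,s_i,\theta}\) for
    \(i<H\), and is zero for \(i\ge H\).
  \item It applies \(C_{z,\theta}\), by following the product
    \eqref{eq:product} on a vector of \(T\) polynomials. Degrees stay
    below \(D+T(H-1)<2D\).
  \item It applies the Vandermonde matrix to every digit.
  \end{enumerate}
  The results are added with coefficients \(\lambda_\theta\), and an
  \(\F\)-linear map \(\pi\colon\K\to\F\) is applied. This map is the
  identity if \(\K=\mathbb{Q}\), and it is uniformly random otherwise.

  Let the input be the indicator function of a position \(q\). If one of
  the \(L\) digits of \((q_1,\dots,q_{m-1})\) is at least \(H\), the
  output is zero. Otherwise these digits specify a point
  \(u\in\Sigma^L\), and step 1 produces \(g_{u,\theta}\). By
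  \cref{lem:identity} we then have \(M_z(q,q)=\pi(\varphi_z(u))\). Every
  pair \((u,z)\) arises from a position with \(q_m=z\), and \(\pi\) is
  nonzero on a given nonzero element with probability at least \(1/2\).
  The claims about \(\Sol(\kappa)\) now follow from \cref{lem:diagonal}.

  The number of instructions is polynomial in \(D\), with an exponent
  that does not depend on \(m\) and \(r\). Over \(\mathbb{Q}\) the same
  is true of the bit lengths, by Cramer's rule. The tables for the
  scalings are computed in time \(RD^{O(1)}\), by interpolating and
  evaluating one variable at a time.
\end{proof}

\section{Separable Cubical Filtrations}\label{sec:cubical}

Let \(K\) be a box \([0,n_1]\times\dots\times[0,n_{m+2}]\), subdivided
into unit cubes. We write its points as \((x_1,\dots,x_m,y)\) with
\(y\in\R{2}\). Let \(\pi_j\) be the projection to the coordinates
\((x_j,y)\), and let \(K_j=\pi_j(K)\). A function \(w\) on the cells of
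\(K\) is \emph{separable with bound \(W\)} if
\begin{displaymath}
  w(c)=\sum_{j=1}^m w_j(\pi_jc),
\end{displaymath}
where \(w_j\) is an integer valued function on the cells of \(K_j\) with
\(|w_j|\le W\). We let \(K_{p,s}\) be the subcomplex consisting of the
\((p-1)\)-skeleton of \(K\) and the \(p\)-cells with \(w(c)\le s\).

\begin{proposition}\label{prop:cubical}
  From a grid system of size \(S\) one can construct a box \(K\), such
  that each \(K_j\) has \(O(RS^2)\) cells, and a separable function with
  bound \(W=5R^m\), such that for \(0\le\kappa\le2R^m\),
  \begin{displaymath}
    \dim\Sol(\kappa)=\beta_1(K_{1,mW}\to K_{2,\kappa})
    -\beta_1(K_{1,-\kappa-1}\to K_{2,\kappa}).
  \end{displaymath}
\end{proposition}
\begin{proof}
  Let \(K=[0,2R-1]^m\times[0,2a+1]\times[0,b+1]\). In the \(y\)-plane we
  have \emph{posts}, \emph{rungs} and \emph{squares}
  \begin{displaymath}
    P_{s,v}=\{s\}\times[v,v+1],\qquad
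    L_{s,v}=[s,s+1]\times\{v\},\qquad
    B_{s,v}=[s,s+1]\times[v,v+1].
  \end{displaymath}
  The \emph{ladder} of rule \(i\) is the rectangle
  \([2i,2i+1]\times[0,b+1]\). Distinct ladders are disjoint. The
  \emph{inner rungs} of this ladder are the \(L_{2i,v}\) with
  \(1\le v\le b\).

  We call \(x_j\) the \emph{height} in \(K_j\). For every \(q_j\in Q\),
  we declare the following cells of \(K_j\) to be \emph{marked}.
  \begin{enumerate}
  \item At height \(2q_j+1\): all squares, all posts with \(v\ge1\), and
    the inner rungs of the ladders with \(j(i)\ne j\).
  \item At height \(2q_j\): the squares and inner rungs of the ladders
    with \(j(i)=j\).
  \item For each rule \(i\) with \(j(i)=j\) and each nonzero term of
    \eqref{eq:rule}, a post and a square which we call a \emph{tap}. Let
    \(P=P_{2i+1,v}\) if the coefficient is \(1\), and \(P=P_{2i,v}\) if
    it is \(-1\). We mark \(P\) at height \(2q_j\). We mark the tap
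    \([2q_j,2q_j+1]\times P\) if the term involves \(\xi_v(q)\), and the
    tap \([2q_j-1,2q_j]\times P\) if it involves \(\xi_v(q-e_j)\).
  \end{enumerate}
  By the sign condition on rules, each marked post at an even height
  lies on exactly one tap. Define \(w_j\) to be \(-W\) on unmarked edges
  and \(W\) on unmarked \(2\)-cells. On \(P_{0,v}\) at height
  \(2q_j+1\), with \(v\ge1\), it is \(-\kappa_{vj}(q_j)\). On
  \(B_{2i,0}\) at heights \(2q_j\) and \(2q_j+1\), where marked, it is
  \(\kappa'_{ij}(q_j)\). On all other cells it is zero. Note that
  \(w_j\le0\) on edges and \(w_j\ge0\) on \(2\)-cells.

  Put \(K'=K_{1,-\kappa-1}\) and \(K''=K_{2,\kappa}\). Call an edge
  \emph{free} if it is not in \(K'\), that is, if \(w\ge-\kappa\) on it.
  The group \(H^1(K'',K')\) is the space of \(1\)-cochains \(f\) that
  are supported on free edges and vanish on the boundary of every
  \(2\)-cell of \(K''\). We show that it is isomorphic to
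  \(\Sol(\kappa)\).

  Edges parallel to an \(x\)-axis are not free. An edge parallel to the
  \(y\)-plane can only be free if all its projections are marked. Since
  the ladders are disjoint, this is impossible if two of its
  \(x\)-coordinates are even. Next consider a \(2\)-cell that is the
  product of an interval in direction \(x_j\) with a post or a rung, and
  suppose that it has a free edge. Its projections other than the
  \(j\)th agree with those of the free edge, so they contribute between
  \(-\kappa\) and \(0\) to \(w\). Since \(W>2\kappa\), the cell lies in
  \(K''\) exactly when its \(j\)th projection is a tap. In that case its
  other \(x\)-coordinates are odd, because the post lies on a ladder of
  direction \(j\).

  In the plane \(x=(2q_1+1,\dots,2q_m+1)\), no rung is free. The free
  edges are the posts with \(v\ge1\), except that \(P_{0,v}\) is not
  free when the key of \(\xi_v(q)\) exceeds \(\kappa\). All squares with
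  \(v\ge1\) lie in \(K''\). Orient edges in the direction of increasing
  coordinate. Then the conditions on \(f\) in this plane say that it has
  a common value \(\xi_v(q)\) on all the posts \(P_{s,v}\), and that
  this value is zero if its key exceeds \(\kappa\).

  Now change the coordinate \(x_j\) of this plane to \(2q_j\). The free
  edges are the inner rungs and the marked posts of the ladders of
  direction \(j\). The taps force \(f\) to take the value \(\xi_v(q)\)
  or \(\xi_v(q-e_j)\) on each such post, as specified by its term. The
  squares in \(K''\) are those of the same ladders, except that
  \(B_{2i,0}\) is missing when the key of the equation exceeds
  \(\kappa\). The squares \(B_{2i,b},\dots,B_{2i,1}\) successively
  determine \(f\) on the inner rungs, and they make \(-f(L_{2i,1})\)
  equal to the left hand side of \eqref{eq:rule}. The square
  \(B_{2i,0}\), if present, requires this value to vanish. There are no
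  other conditions, so \(H^1(K'',K')\cong\Sol(\kappa)\).

  The graph \(K'\) contains all edges parallel to an \(x\)-axis and all
  edges in the plane \(x=0\), so it is connected. Hence \(H_1(K'',K')\)
  is the cokernel of \(H_1(K')\to H_1(K'')\). Finally, \(K_{1,mW}\) is
  the \(1\)-skeleton of \(K\), so
  \(\beta_1(K_{1,mW}\to K'')=\dim H_1(K'')\).
\end{proof}

\section{Realization by \v{C}ech Complexes}\label{sec:cech}

Let \(w\) be separable with bound \(W\) on a box \(K\). In this section
we realize the complexes \(K_{p,s}\) by a point cloud whose cardinality
is proportional to the number of cells in \(K_1,\dots,K_m\). We first
replace them by sublevel sets of a sum of \(m\) lower envelopes of
paraboloids. We then place the \(m\) families of paraboloids at the
vertices of a large simplex. Lifting sets to separate heights is the
device of \cite{BB}, and of \cite{CDES} for more than two sets. Products
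of small configurations also underlie the constructions in \cite{EP}.

Put \(\epsilon=1/(256mW)\) and \(\|(x_j,y)\|_*^2=x_j^2+|y|^2/m\), so
that \(\sum_j\|\pi_jz\|_*^2=|z|^2\) for \(z\in\R{m+2}\). Write \(z_c\)
for the center of a cell \(c\). Let \(U_j\) be the set of pairs
\(u=(o,c)\) of a cell \(c\) of \(K_j\) and a vertex \(o\) of \(c\).
Define
\begin{displaymath}
  f_u(z)=\tfrac34\|\pi_jz-o\|_*^2+\tfrac14\|\pi_jz-z_c\|_*^2
  +\epsilon w_j(c),\qquad
  F(z)=\sum_{j=1}^m\min_{u\in U_j}f_u(z).
\end{displaymath}

\begin{lemma}\label{lem:sublevel}
  Let \(s_1\) and \(s_2\) be integers of absolute value at most \(mW\).
  For \(p=1,2\), suppose that
  \begin{displaymath}
    \tfrac{3p}{16}+\epsilon s_p<\tau_p<\tfrac{3p}{16}+\epsilon(s_p+1).
  \end{displaymath}
  Then
  \(\beta_1(\{F<\tau_1\}\to\{F<\tau_2\})
  =\beta_1(K_{1,s_1}\to K_{2,s_2})\).
\end{lemma}
\begin{proof}
  For \(w=0\), the minima can be taken one coordinate at a time, and
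  \(F\) becomes the function \(\Psi(z)=\sum_i\psi_i(z_i)\), where
  \begin{displaymath}
    \psi_i(t)=\tfrac34\,d(t,\Z\cap[0,n_i])^2
    +\tfrac14\,d(t,\tfrac12\Z\cap[0,n_i])^2 .
  \end{displaymath}
  The function \(\psi_i\) decreases strictly as \(t\) moves towards a
  nearest vertex of \([0,n_i]\). At distance \(1/8\) from a vertex it
  equals \(1/64\). Inside \([0,n_i]\), it equals \(7/64\) at distance
  \(3/8\) from the nearest vertex, and \(3/16\) at midpoints of edges.
  For general \(w\) we have \(|F-\Psi|\le 1/256\). Moreover,
  \begin{equation}\label{eq:near}
    F(z)=\Psi(z)+\epsilon w(c)\qquad\text{if \(|z-z_c|_\infty\le1/8\)}.
  \end{equation}
  Indeed, for such \(z\) and \(w=0\), the \(j\)th minimum is attained
  with the cell \(\pi_jc\). Any other cell gives a value that is larger
  by at least \(\frac1{4m}(\frac9{64}-\frac1{64})\), which exceeds
  \(2\epsilon W\).

  We first show that \(K_{p,s_p}\subseteq\{F<\tau_p\}\). Let \(z\) lie
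  in a cell \(c\) of \(K_{p,s_p}\). If \(\dim c=p\) and
  \(|z-z_c|_\infty\le1/8\), then \(F(z)\le 3p/16+\epsilon s_p\) by
  \eqref{eq:near}. Otherwise \(\Psi(z)\le3p/16-5/64\), and again
  \(F(z)<\tau_p\).

  For \(z\in\R{m+2}\), define a cell \(c(z)\) as follows. Its \(i\)th
  factor is the edge with midpoint \(z_i\) if there is one, and the
  vertex nearest to \(z_i\) otherwise. We claim that
  \begin{equation}\label{eq:carrier}
    F(z)<\tfrac{3p}{16}+\epsilon(s_p+1)
    \quad\text{implies}\quad c(z)\in K_{p,s_p}.
  \end{equation}
  The assumption gives \(\Psi(z)<3p/16+1/64\), so \(\dim c(z)\le p\). If
  \(\dim c(z)=p\), then the remaining coordinates are within \(1/8\) of
  vertices. So \eqref{eq:near} applies and gives \(w(c(z))\le s_p\).

  For small \(\delta>0\), let \(\lambda\colon\R{m+2}\to K\) be the
  following coordinatewise map. It stretches the interval of radius
  \(\delta\) around each midpoint linearly onto the whole edge, and it
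  sends every other number to the nearest vertex. Let \(z'\) be obtained
  from \(z\) by moving each coordinate that is within \(\delta\) of a
  midpoint to that midpoint. Then \(\lambda(z)\) lies in the cell
  \(c(z')\). The sublevel sets of \(F\) are bounded, so for sufficiently
  small \(\delta\), every \(z\) with \(F(z)<\tau_p\) has
  \(F(z')<3p/16+\epsilon(s_p+1)\). By \eqref{eq:carrier}, the map
  \(\lambda\) takes \(\{F<\tau_p\}\) into \(K_{p,s_p}\).

  The straight line homotopy from the identity to \(\lambda\) preserves
  every cell of \(K\), and it does not increase \(\Psi\). By the first
  property, the inclusion \(K_{1,s_1}\to K_{2,s_2}\) factors up to
  homotopy through \(\{F<\tau_1\}\to\{F<\tau_2\}\). By the second, the
  homotopy keeps \(\{F<\tau_1\}\) inside \(\{F<\tau_1+2/256\}\), which
  is contained in \(\{F<\tau_2\}\). So the inclusion of the sublevel
  sets factors up to homotopy through \(K_{1,s_1}\to K_{2,s_2}\). The
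  two ranks are therefore equal.
\end{proof}

For \(u\in U_j\), the function \(f_u(z)-\|\pi_jz\|_*^2\) is affine.
Hence we can write
\begin{displaymath}
  g_u(z):=|z|^2+m\bigl(f_u(z)-\|\pi_jz\|_*^2\bigr)
  =|z-\alpha_u|^2+\gamma_u .
\end{displaymath}
With \(G_j=\min_{u\in U_j}g_u\) we have \(F=\frac1m\sum_jG_j\). Let
\(\nu_1,\dots,\nu_m\in\R{m-1}\) be the vertices of a regular simplex
inscribed in the unit sphere, and let \(U\) be the disjoint union of the
sets \(U_j\). Define
\begin{displaymath}
  \Lambda\colon U\times(\R{m+2}\times\R{m-1})\to\R{},\qquad
  \Lambda(u,(z,\zeta))=g_u(z)-2\langle\zeta,\nu_j\rangle
  \quad\text{for \(u\in U_j\)}.
\end{displaymath}

\begin{lemma}\label{lem:suspension}
  There is an isomorphism \(H_m(N\Lambda_\tau)\cong H_1(\{F<\tau\})\),
  natural in \(\tau\).
\end{lemma}
\begin{proof}
  By the Nerve Lemma we may replace \(N\Lambda_\tau\) by the set
  \(V_\tau\) of points \((z,\zeta)\) with
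  \(\min_j(G_j(z)-2\langle\zeta,\nu_j\rangle)<\tau\). The numbers
  \(G_j(z)-F(z)\) sum to zero. So there is a unique point
  \(\zeta_0(z)\), continuous in \(z\), with
  \(2\langle\zeta_0(z),\nu_j\rangle=G_j(z)-F(z)\) for all \(j\).
  Translating \(\zeta\) by \(-\zeta_0(z)\) is a homeomorphism
  independent of \(\tau\), after which
  \begin{displaymath}
    V_\tau=\{(z,\zeta)\mid
    \max\nolimits_j2\langle\zeta,\nu_j\rangle>F(z)-\tau\}.
  \end{displaymath}
  The maximum is positively homogeneous in \(\zeta\) and positive for
  \(\zeta\ne0\). Thus \(V_\tau\) is the union of the open sets
  \(V'=V_\tau\cap\{\zeta\ne0\}\) and \(\{F<\tau\}\times\R{m-1}\), and
  \(V'\) is homeomorphic to \(\R{m+2}\times S^{m-2}\times(0,\infty)\).
  In particular \(H_m(V')=H_{m-1}(V')=0\). The long exact sequence,
  excision and the K\"unneth formula give natural isomorphisms
  \begin{displaymath}
    H_m(V_\tau)\cong H_m(V_\tau,V')\cong
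    H_m\bigl(\{F<\tau\}\times(\R{m-1},\R{m-1}\setminus0)\bigr)\cong
    H_1(\{F<\tau\}).\qedhere
  \end{displaymath}
\end{proof}

Let \(B\ge1\) be an integer bounding all the numbers
\(|\alpha_u|^2+|\gamma_u|\). Put \(\eta=\epsilon/8\) and \(h=3mB/\eta\).
Let \(X_0\subseteq\R{2m+1}\) consist of the points
\begin{displaymath}
  p_u=\bigl(\alpha_u,\sqrt{h^2+\gamma_u}\;\nu_j\bigr),\qquad u\in U_j .
\end{displaymath}
These points are distinct, because within \(U_j\) the point \(\alpha_u\)
determines \(\frac34o+\frac14z_c\), and hence \(u\). We identify \(X_0\)
with \(U\).

\begin{lemma}\label{lem:lift}
  For \(\eta<\tau\le1\) we have
  \(N\Lambda_{\tau-\eta}\subseteq\Cech_{\sqrt{h^2+\tau}}(X_0)\subseteq
  N\Lambda_{\tau+\eta}\).
\end{lemma}
\begin{proof}
  The \v{C}ech complex in question is \(N\Lambda'_\tau\), where
  \begin{displaymath}
    \Lambda'(u,(z,\zeta))=|(z,\zeta/h)-p_u|^2-h^2
    =g_u(z)+\frac{|\zeta|^2}{h^2}
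    -2\sqrt{1+\gamma_u/h^2}\,\langle\zeta,\nu_j\rangle .
  \end{displaymath}
  The square root differs from \(1\) by at most \(B/h^2\le1/2\). So for
  \(|\zeta|\le2mB\) we have \(|\Lambda-\Lambda'|\le8m^2B^2/h^2\le\eta\).

  Suppose that \(\sigma\subseteq U\) meets every \(U_j\). Since
  \(g_u\ge-B\), a witness for \(\sigma\) at a level at most \(1\), for
  either \(\Lambda\) or \(\Lambda'\), has
  \(\langle\zeta,\nu_j\rangle\ge-2B\) for all \(j\). These inequalities
  define a regular simplex of circumradius \(2(m-1)B\). Hence
  \(|\zeta|\le2mB\), and both inclusions hold for \(\sigma\).

  Suppose instead that \(\sigma\) misses \(U_i\). At \(z=0\) and
  \(\zeta=-(m-1)B\nu_i\) we have \(\langle\zeta,\nu_j\rangle=B\) for all
  \(j\ne i\). So \(\Lambda\le-1\) and \(\Lambda'\le0\) on \(\sigma\) at
  this point, and \(\sigma\) belongs to all three complexes.
\end{proof}

\begin{theorem}\label{thm:realization}
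  Let \(m\ge2\) be fixed, let \(w\) be separable with bound \(W\) on a
  box \(K\), and let \(M\) be the total number of cells in
  \(K_1,\dots,K_m\). There are a set \(X\subseteq\Z^{2m+1}\) of
  \(\Theta(M)\) points and integer radii \(r(p,s)\) such that
  \begin{displaymath}
    \beta_m\bigl(\Cech_{r(1,s)}(X)\to\Cech_{r(2,t)}(X)\bigr)
    =\beta_1(K_{1,s}\to K_{2,t})
  \end{displaymath}
  for all integers \(s\) and \(t\) of absolute value at most \(mW\).
  This remains true if each point and each radius is moved by at most
  \(1\). Each coordinate and each radius has \(O(\log(MW))\) bits and is
  computable in time polynomial in \(\log(MW)\).
\end{theorem}
\begin{proof}
  Put \(\tau(p,s)=3p/16+\epsilon(s+1/2)\) and \(\rho=\epsilon/(32h)\).
  Suppose that we move the points of \(X_0\) and the radius
  \(\sqrt{h^2+\tau(p,s)}\), and that the largest displacement of a point
  plus the change of the radius is at most \(\rho\). Then the resulting
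  \v{C}ech complex lies between those of \(X_0\) at the radii
  \(\sqrt{h^2+\tau(p,s)}\pm\rho\). The squares of these radii differ
  from \(h^2+\tau(p,s)\) by at most \(4h\rho=\epsilon/8\). By
  \cref{lem:lift}, the complex therefore lies between
  \(N\Lambda_{\tau(p,s)-\epsilon/4}\) and
  \(N\Lambda_{\tau(p,s)+\epsilon/4}\). Both levels are in the range
  allowed by \cref{lem:sublevel}. The equality of ranks follows from
  \cref{lem:sublevel,lem:suspension} and \eqref{eq:sandwich}.

  It remains to scale points and radii by \((2m+4)/\rho\), and to
  replace every coordinate and radius by an integer at distance at most
  \(1\). All the quantities involved are bounded by a polynomial in
  \(M\) and \(W\).
\end{proof}

\section{Relative Persistent Homology in the Plane}\label{sec:plane}

In the plane we realize a grid system directly. Its values become closed
curves, its equations become holes, and its coefficients become winding
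numbers. Relative homology allows the curves to cross, because their
horizontal parts are visible at a small radius while their vertical
parts are only formed at a large radius.

Fix a grid system with \(m=2\) and size \(S\). We use the letter \(x\)
for one of its values \(\xi_v(q)\), and \(e\) for one of its equations.

\begin{lemma}\label{lem:drawing}
  In time \(R^2S^{O(1)}\) one can construct distinct points \(h_e\) and
  closed oriented curves \(\gamma_x\), inside a rectangle of area
  \(O(R^2S^7)\), with the following properties.
  \begin{enumerate}
  \item Each curve consists of alternately horizontal and vertical
    segments of positive length. Its corners and the points \(h_e\) lie
    in \(100\Z^2\).
  \item Any two distinct parallel segments are disjoint, and no curve
    passes through a point \(h_e\).
  \item The winding number of \(\gamma_x\) around \(h_e\) is the
    coefficient of \(x\) in \(e\).
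  \end{enumerate}
\end{lemma}
\begin{proof}
  Place the equation of rule \(i\) at position \(q\) at the point
  \((aq_1+i-\frac12,q_2+\frac12)\). A value \(x=\xi_v(q)\) only occurs
  in equations at \(q\), \(q+e_1\) and \(q+e_2\). Start a path in the
  unit lattice at \((aq_1,q_2)\), and take one step forth and back. For
  each equation containing \(x\), walk along a shortest path to its unit
  square, go around the square in the direction given by the
  coefficient, and return the same way. This closed path has \(O(S^2)\)
  steps and the required winding numbers. Insert segments of length zero
  so that horizontal and vertical segments alternate.

  Every segment meets \(O(S^3)\) others. Color the segments greedily
  with colors \(1,\dots,C\), where \(C=O(S^3)\), so that segments which
  meet have different colors. Shift the supporting line of a segment of
  color \(i\) upwards or to the right by \(i/(4C)\), and let the corners
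  follow. No curve crosses a point \(h_e\) during this motion. All
  lengths become positive, since the two neighbors of a segment of
  length zero have different colors. Two parallel segments that end up
  on the same line have the same color, so they were at distance at
  least \(1\), and they remain disjoint. Finally, scale by \(400C\).
\end{proof}

\begin{theorem}\label{thm:planarrealization}
  In time \(R^2S^{O(1)}(\log R)^{O(1)}\) one can construct sets
  \(A\subseteq X\subseteq\R{2}\) with \(|X|=O(R^2S^7)\), and radii
  \(s_\kappa<t_\kappa\) for \(0\le\kappa\le2R^2\), such that
  \begin{displaymath}
    \Sol(\kappa)\cong\ker\bigl(H_1(X^{s_\kappa},A^{s_\kappa})\to
    H_1(X^{t_\kappa},A^{t_\kappa})\bigr).
  \end{displaymath}
  The coordinates and radii are rational, with a common denominator of
  size \(O(R^2)\).
\end{theorem}
\begin{proof}
  Translate the curves of \cref{lem:drawing} by \((5,5)\). Let \(\Pi\)
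  be a rectangle with corners in \(100\Z^2\) that contains the drawing
  with a margin of at least \(100\). The set \(A\) consists of the
  corners of the curves and of the points on vertical segments whose
  second coordinate is divisible by \(10\). The set \(X\) consists of
  \(A\), the integer points on horizontal segments and the points of
  \(10\Z^2\cap\Pi\), with the following two modifications. Write
  \(\mu(\kappa)=(\kappa+1)/(2R^2+2)\).
  \begin{enumerate}
  \item For each value \(x\), with key \(\kappa_x\), move one interior
    point of one horizontal segment of \(\gamma_x\) along the segment,
    so as to create a \emph{gap} of length \(1+\mu(\kappa_x)\) between
    consecutive points.
  \item For each equation \(e\), with key \(\kappa_e\), delete \(h_e\)
    and move its four neighbors in \(10\Z^2\) straight towards it, to
    the distance \(\tau_e=10-\mu(\kappa_e)\).
  \end{enumerate}
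  Put \(s=s_\kappa=\frac12+\frac12\mu(\kappa+\frac12)\) and
  \(t=t_\kappa=10-\mu(\kappa+\frac12)\). Then \(\frac12<s<1\) and
  \(9<t<10\).

  At radius \(s\), the discs centered on a horizontal segment meet no
  other discs, and all discs not centered on horizontal segments are
  isolated. The discs along a segment form a contractible set, which
  meets \(A^s\) in its two corner discs. The exception is a segment with
  a gap for which \(\kappa_x>\kappa\). It breaks into two contractible
  pieces, each containing one corner disc. So the unbroken horizontal
  segments, oriented along their curves, form a basis of
  \(H_1(X^s,A^s)\).

  At radius \(t\), the set \(A^t\) is a disjoint union of contractible
  neighborhoods of the vertical segments. Let \(E\) be the set of points
  \(h_e\) with \(\kappa_e\le\kappa\), that is, with \(t<\tau_e\). Then
  \(X^t\) is disjoint from \(E\). We claim that it contains the set
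  \(\Pi'\) obtained from \(\Pi\) by removing the open axis-parallel
  squares of side \(10\) centered at the points of \(E\). A point of
  \(\Pi\) outside the squares around all the \(h_e\) is within distance
  \(5\sqrt2+1<9\) of \(X\). A point \(h_e+(y_1,y_2)\) with
  \(|y_2|\le y_1\le5\) is within distance \(\tau_e\) of
  \(h_e+(\tau_e,0)\). By symmetry, the square around \(h_e\) is covered
  when \(\tau_e<t\). This proves the claim. The inclusion
  \(\Pi'\to\R{2}\setminus E\) is a homotopy equivalence, and \(\Pi'\)
  contains the curves. Hence a cycle supported on the curves vanishes in
  \(H_1(X^t)\) exactly when its winding numbers around \(E\) vanish in
  \(\F\).

  Consider a linear combination of unbroken horizontal segments. Its
  boundary vanishes in \(H_0(A^t)\) exactly when its coefficients have a
  constant value \(c_x\) along each curve \(\gamma_x\), where
  necessarily \(c_x=0\) if \(\kappa_x>\kappa\). Its class in
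  \(H_1(X^t,A^t)\) is then the image of the cycle
  \(\sum_xc_x\gamma_x\). Since \(H_1(A^t)=0\), the map
  \(H_1(X^t)\to H_1(X^t,A^t)\) is injective. So the class vanishes
  exactly when the numbers \(c_x\) satisfy all equations with key at
  most \(\kappa\).
\end{proof}

The construction does not involve the field. Applying it to the rules
\(\xi_1+\xi_2=0\) and \(\xi_1-\xi_2=0\) shows that relative barcodes in
the plane can depend on the characteristic, which absolute barcodes in
the plane never do.

\section{The Lower Bounds}\label{sec:bounds}

We can now combine the constructions. The following statement is
unconditional.

\begin{theorem}\label{thm:reduction}
  Let \(\varepsilon>0\), and suppose that one of the following holds.
  \begin{enumerate}
  \item For some \(m\ge3\), the degree \(m\) \v{C}ech barcode of \(n\)
    points in \(\R{2m+1}\) can be computed in time
    \(O(n^{2m-1-\varepsilon})\).
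  \item The degree one relative barcode of a pair of sets with \(n\)
    points in \(\R{2}\) can be computed in time
    \(O(n^{3/2-\varepsilon})\). In this case put \(m=2\).
  \end{enumerate}
  Then there are \(\delta>0\) and \(C\) such that \(\BP_{2m-1}\) has a
  bounded-error algorithm with running time \(O(N^{2m-1-\delta}T^C)\).
\end{theorem}
\begin{proof}
  We may assume that \(\varepsilon\le1/2\). Fix \(r\) and construct the
  grid system of \cref{prop:encoding}. It has \(R\le(4T)^rN\) and size
  \(S=O(T^cN^{c/r})\).

  In the first case, \cref{prop:cubical,thm:realization} give a point
  cloud of cardinality
  \begin{displaymath}
    n=O(RS^2)=O(N^{1+2c/r}T^{r+2c}).
  \end{displaymath}
  Since \(n\ge R\), its coordinates have \(O(\log n)\) bits. The
  dimension of \(\Sol(\kappa)\) is the number of bars that contain
  \(r(1,mW)\) and \(r(2,\kappa)\) but not \(r(1,-\kappa-1)\). In the
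  second case, \cref{thm:planarrealization} gives a pair with
  \begin{displaymath}
    n=O(R^2S^7)=O(N^{2+7c/r}T^{2r+7c})
  \end{displaymath}
  and \(n\ge R^2\), which we scale to integer coordinates. The dimension
  of \(\Sol(\kappa)\) is the number of bars that contain \(s_\kappa\)
  but not \(t_\kappa\).

  In both cases, the dimensions for all even \(\kappa<2R^m\) are
  obtained from the barcode by \(R^m\) orthogonal range counting
  queries. Up to logarithmic factors, these take time linear in \(R^m\)
  and the number of bars. We have \(R^m\le n^{2m-1-\varepsilon}\) in the
  first case and \(R^m\le n^{3/2-\varepsilon}\) in the second, so the
  queries fit within the assumed running time up to such factors. We
  answer that a tuple is accepted if one of the dimensions is zero. A
  constant number of repetitions, of the barcode algorithm and of the
  random construction, bounds the error probability by \(1/3\).

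  As \(r\) grows, the exponent of \(N\) in the total running time tends
  to \(2m-1-\varepsilon\) in the first case and to \(3-2\varepsilon\) in
  the second. The exponent of \(T\) is a constant for each \(r\). It
  suffices to fix a sufficiently large \(r\).
\end{proof}

The second case of \cref{thm:reduction} gives \cref{thm:plane}. The
first case gives the first statement of \cref{thm:main}, since
\(\R{2m+1}\subseteq\R{d}\). For its second statement take
\(m=\lceil d/2\rceil-1\), and in the relative case let \(A\) be a single
point.

We close with the scope of these bounds. By the last part of
\cref{thm:realization}, \cref{thm:main} does not rely on degenerate
position, and it also holds for algorithms whose output has bottleneck
error less than \(1\). The radii involved are polynomially large,
however, so it says nothing about approximation with a constant relative
error. The upper and lower exponents have the same leading term in \(d\)
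only if \(\omega=2\), and at present their ratio tends to \(9/8\). For
\(d\le6\) the reduction does not improve on the number of bars, and we
have not proved an upper bound matching \cref{thm:plane}.

\end{document}
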